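\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\onevec}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Twice-Ramanujan Sparsifiers by Maximizing a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Batson, Spielman and Srivastava on
linear-sized spectral sparsifiers, with no loss in the constant.

The theorem says that for $d>1$, a weighted graph $G$ on $n$ vertices has a
reweighted subgraph $H$ with at most $\ceil{d(n-1)}$ edges whose Laplacian
satisfies
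\[
  L_G\preceq L_H\preceq
  \left(\frac{d+1+2\sqrt d}{d+1-2\sqrt d}\right)L_G .
\]
We choose $H$ to maximize a product of two determinants, paying a factor of
$1-1/d$ for each edge used. The bound on the number of edges follows by
comparing $H$ with the graphs that differ from it in one edge and taking a
trace.

Coordinate ascent on an objective of the same form finds such a graph
deterministically, within the original time bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

Spectral sparsification asks for a graph with few edges that has nearly the
same Laplacian quadratic form as a given graph. For an undirected graph
$G=(V,E,w)$ with positive weights, this form is
\[
  x^TL_Gx=\sum_{(a,b)\in E}w_{a,b}(x_a-x_b)^2 ,
\]
and $H$ is called a $\kappa$-approximation of $G$ if $x^TL_Hx$ lies between
$x^TL_Gx$ and $\kappa\cdot x^TL_Gx$ for all $x\in\R^V$.

The benchmark is set by the complete graph. A suitably scaled $d$-regular
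Ramanujan graph~\cite{LPS,Margulis} approximates it with $dn/2$ edges and
$\kappa=(d+2\sqrt{d-1})/(d-2\sqrt{d-1})$. Batson, Spielman and
Srivastava~\cite{BSS} showed that twice as many edges suffice for essentially
the same $\kappa$, whatever the graph $G$. This paper gives a new proof of
their theorem.

\begin{theorem}\label{thm:main}
Let $d>1$, and let $G=(V,E,w)$ be an undirected weighted graph on $n$ vertices.
Then $G$ has a reweighted subgraph $H$ with at most $d(n-1)$ edges such that
\[
  x^TL_Gx\;\le\;x^TL_Hx\;\le\;
  \left(\frac{d+1+2\sqrt d}{d+1-2\sqrt d}\right)x^TL_Gx
  \qquad\text{for all }x\in\R^V .
\]
\end{theorem}

The original statement allows $\ceil{d(n-1)}$ edges, and comes with a
deterministic algorithm running in time $O(dn^3m)$, where $m=|E|$. We recover
that algorithmic guarantee in Section~\ref{sec:alg}.

\subsection{Sparsifiers as Maximizers}

Suppose that $G$ is connected, and delete the row and column of one vertex from
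every Laplacian. Put $l=(1-1/\sqrt d)^2$ and $u=(1+1/\sqrt d)^2$. Among the
reweighted subgraphs $H$ with $lL_G\preceq L_H\preceq uL_G$, take one that
maximizes
\begin{equation}\label{eqn:objective}
  \left(1-\frac1d\right)^{|E(H)|}\det(L_H-lL_G)\,\det(uL_G-L_H).
\end{equation}
After division by $l$, this graph has the required approximation ratio by
construction. All that needs proof is that it is sparse.

As a function of one edge weight, the product of the two determinants is a
parabola. The proof reads three facts off this parabola and sums them over the
edges. It uses no sequence of matrices, moving barriers, or invariant to be
maintained. It needs no formula for an updated inverse and no Cauchy--Schwarz
estimate. The whole argument is in Section~\ref{sec:proof}, and its one tool is
the determinant of a rank-one update.

\subsection{Prior Work}\label{sec:prior}

Spectral sparsifiers were defined by Spielman and Teng~\cite{ST}, strengthening
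the cut sparsifiers of Bencz\'ur and Karger~\cite{BK}. Spielman and
Srivastava~\cite{SS} obtained $(1+\eps)$-approximations with
$O(n\log n/\eps^2)$ edges by sampling. We use their reduction of the problem to
sums of rank-one matrices.

Batson, Spielman and Srivastava~\cite{BSS} build the sparsifier one edge at a
time between two advancing barriers. They control the potentials
$\tr(A-lI)^{-1}$ and $\tr(uI-A)^{-1}$ with two barrier-shift lemmas, an averaging
lemma, and a further inequality that is needed for the sharp constant. The
earlier proofs of that constant known to us all follow this scheme; see
Naor~\cite{Naor} for an exposition. The scheme was extended to summands of any
rank by de Carli Silva, Harvey and Sato~\cite{CHS}. Chkifa, Dolbeault, Krieg and
Ullrich~\cite{CDKU} use it to prove a more general theorem with a slightly
better dependence on the dimension. We take two ideas from~\cite{BSS}: measuring
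each vector against both ends of the spectrum, and summing these measurements
over all vectors to get traces. Up to sign, their potentials are the logarithmic
derivatives of our determinants with respect to $l$ and $u$.

Other routes lead to $O(n/\eps^2)$ edges. They include regret
minimization~\cite{ALO} and repeated partial coloring~\cite{RR,LWZ,Vaughn}. The
closest in spirit to this paper is the work of Friedland~\cite{Friedland}, who
obtains sparsifiers subject to linear constraints from a global minimum of two
spectral barriers minus a quadratic term. There, second-order optimality yields
a constant fraction of the needed progress, so the minimization is repeated and
the errors are summed. Here the support size is penalized directly, and one
maximization gives the twice-Ramanujan constant.

Maximizing a determinant and examining the optimality conditions is a classical
method, found in John's theorem~\cite{John} and the Kiefer--Wolfowitz
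theorem~\cite{KW}. Improving a determinant by local changes goes back at least
to Fedorov~\cite{Fedorov}, and is analyzed for experimental design
in~\cite{MSTX,LZ}. To our knowledge, the objective~\eqref{eqn:objective} and the
proof based on it are new.

\section{Preliminaries}

We write $A\preceq B$ when $B-A$ is positive semidefinite, and $A\prec B$ when
it is positive definite. For $s\in\R^m$, the number of nonzero coordinates of
$s$ is denoted by $|s|$. The coordinate vectors are $\ee_1,\dots,\ee_m$.

\subsection{Edge Vectors and the Laplacian}\label{sec:edges}

Choose a root in each connected component of $G$, and let $U$ be the set of
vertices that are not roots. For an edge $e=(a,b)$, let $\vv_e\in\R^U$ be the
restriction to $U$ of the vector with entries $\sqrt{w_e}$ at $a$,
$-\sqrt{w_e}$ at $b$, and zero elsewhere. These vectors span $\R^U$: a vector
orthogonal to all of them, extended by zero to the roots, is constant on each
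component and hence vanishes.

Given $x\in\R^V$, define $y\in\R^U$ by subtracting from each coordinate the
value of $x$ at the root of its component. Then
$\langle\vv_e,y\rangle^2=w_e(x_a-x_b)^2$. So if $H$ has edge weights $s_ew_e$,
\begin{equation}\label{eqn:forms}
  x^TL_Hx=y^T\Big(\sum_e s_e\vv_e\vv_e^T\Big)y .
\end{equation}

\subsection{Rank-one Updates}

\begin{lemma}\label{lem:rankone}
Let $M\succ0$, let $\vv$ be a vector, and let $t\in\R$. Then
\[
  \det(M+t\vv\vv^T)=(1+t\,\vv^TM^{-1}\vv)\det M,
\]
and $M+t\vv\vv^T\succ0$ exactly when $1+t\,\vv^TM^{-1}\vv>0$.
\end{lemma}

\begin{proof}
With $z=M^{-1/2}\vv$ we have $M+t\vv\vv^T=M^{1/2}(I+tzz^T)M^{1/2}$. The middle
factor has eigenvalues $1+t\|z\|^2,1,\dots,1$.
\end{proof}

\section{The Main Result}

We prove Theorem~\ref{thm:main} in the following form, which applies to
arbitrary vectors. The case $B=I$ is Theorem~3.1 of~\cite{BSS}, up to scaling.

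\begin{theorem}\label{thm:linalg}
Let $d>1$ and $\eps=1/\sqrt d$. Let $\vv_1,\dots,\vv_m$ span $\R^n$, and put
$B=\sum_i\vv_i\vv_i^T$. Then there is an $s\in\R^m_{\ge0}$ with $|s|\le dn$ and
\[
  (1-\eps)^2B\;\prec\;\sum_i s_i\vv_i\vv_i^T\;\prec\;(1+\eps)^2B .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has an edge. Apply Theorem~\ref{thm:linalg} to the
vectors $\vv_e$ of Section~\ref{sec:edges}, in dimension $|U|\le n-1$. Give edge
$e$ the weight $s_ew_e/(1-\eps)^2$. At most $d(n-1)$ of these weights are
nonzero. By~\eqref{eqn:forms}, the resulting graph is a $\kappa$-approximation
of $G$ with
\[
  \kappa=\frac{(1+\eps)^2}{(1-\eps)^2}=\frac{d+1+2\sqrt d}{d+1-2\sqrt d}.
  \qedhere
\]
\end{proof}

\subsection{Intuition for the Proof}

Think of $A=\sum_is_i\vv_i\vv_i^T$ as confined between two fixed walls, $lB$ and
$uB$. The product $\det(A-lB)\det(uB-A)$ rewards $A$ for staying away from both.
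Nothing in it favors sparse weights, so we charge a price for every vector used:
a factor of $1-\eps^2$.

At the optimum, this price works in two directions. No vector can push $A$ away
from the lower wall much more strongly than it pushes $A$ toward the upper one,
or it would be worth buying. Summed over all vectors, this bounds the total
load carried by the vectors in use. On the other hand, each vector in use must
carry a load of at least $\eps$, or it would be worth returning.

This also explains the constant. For general walls with $u/l=\kappa$, and with
$\theta=(1+\eps)/(1-\eps)<\kappa$, the calculation below gives
\[
  |s|\;\le\;\frac{\theta+1}{\theta-1}\cdot\frac{\kappa+\theta}{\kappa-\theta}\cdot n .
\]
The two fractions balance when $\kappa=\theta^2$, and then each equals $1/\eps$.
We now make this choice and give the proof, which does not depend on the
discussion above.

\subsection{Proof by Maximizing a Determinant}\label{sec:proof}

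Discard any $\vv_i$ that is zero, and put $l=(1-\eps)^2$ and $u=(1+\eps)^2$.

\begin{definition}
For $s\in\R^m$, let
\[
  P=\sum_i(s_i-l)\,\vv_i\vv_i^T,\qquad
  Q=\sum_i(u-s_i)\,\vv_i\vv_i^T,\qquad
  D(s)=\det P\,\det Q .
\]
Call $s$ \emph{feasible} if $s\ge0$, $P\succ0$ and $Q\succ0$. For feasible $s$,
define the positive numbers
\[
  p_i=\vv_i^TP^{-1}\vv_i,\qquad q_i=\vv_i^TQ^{-1}\vv_i .
\]
\end{definition}

Our task is to find a feasible $s$ with $|s|\le dn$. We will take a maximizer of
\[
  F(s)=(1-\eps^2)^{|s|}\,D(s).
\]
One exists. Indeed, the set where $s\ge0$, $P\succeq0$ and $Q\succeq0$ is
compact, since $\sum_is_i\|\vv_i\|^2\le u\,\tr B$ on it. On this set $F$ is upper
semicontinuous, because $D$ is continuous and nonnegative and $|s|$ cannot
increase in a limit. So $F$ attains its maximum there. As $l<1<u$, the maximum is
at least $F(\onevec)>0$, and any maximizer is therefore feasible.

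The first lemma describes the effect of changing a single weight.

\begin{lemma}[One Weight]\label{lem:one}
Let $s$ be feasible, let $t\ge-s_i$, and put
\[
  f_i(t)=(1+tp_i)(1-tq_i).
\]
Then $D(s+t\ee_i)=f_i(t)D(s)$, and $s+t\ee_i$ is feasible exactly when
$f_i(t)>0$. The maximum of the parabola $f_i$ over $\R$ is
\[
  f_i(t_i)=\frac1{1-r_i^2},\qquad\text{where}\quad
  t_i=\frac{p_i-q_i}{2p_iq_i}\quad\text{and}\quad r_i=\frac{p_i-q_i}{p_i+q_i}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rankone} to $P+t\vv_i\vv_i^T$ and $Q-t\vv_i\vv_i^T$. At
least one factor of $f_i(t)$ is positive, so $f_i(t)>0$ exactly when both are.
Finally, $f_i(t)=1+(p_i-q_i)t-p_iq_it^2$ is largest at $t_i$, where it equals
$(p_i+q_i)^2/(4p_iq_i)=1/(1-r_i^2)$.
\end{proof}

The second lemma records that a maximizer cannot be improved by adding,
reweighting or deleting a vector.

\begin{lemma}[Three Moves]\label{lem:moves}
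If $s$ maximizes $F$ among feasible vectors, then
\begin{enumerate}
\item[(a)] $(1-\eps)p_i\le(1+\eps)q_i$ for every $i$;
\item[(b)] $p_i=q_i$ whenever $s_i>0$;
\item[(c)] $s_ip_i\ge\eps$ whenever $s_i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim is that $r_i\le\eps$. If $r_i>\eps$, then $t_i>0$, and adding
$t_i$ to $s_i$ multiplies $F$ by at least $(1-\eps^2)/(1-r_i^2)>1$.

(b) Small changes to $s_i$ of either sign preserve feasibility and $|s|$. Hence
$0=f_i'(0)=p_i-q_i$.

(c) By (b), $f_i(-s_i)=1-s_i^2p_i^2$. If $s_ip_i<\eps$, then setting $s_i$ to
zero preserves feasibility and multiplies $F$ by
$(1-s_i^2p_i^2)/(1-\eps^2)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linalg}]
For any feasible $s$, expanding $\tr(P^{-1}P)=\tr(Q^{-1}Q)=n$ gives
\begin{equation}\label{eqn:trace}
  \sum_is_ip_i-n=(1-\eps)^2\sum_ip_i,\qquad
  \sum_is_iq_i+n=(1+\eps)^2\sum_iq_i .
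\end{equation}
Now let $s$ maximize $F$. By (b), the sums $\sum_is_ip_i$ and $\sum_is_iq_i$
have a common value $Z$. By (a),
\[
  \frac{Z-n}{1-\eps}=(1-\eps)\sum_ip_i\;\le\;(1+\eps)\sum_iq_i=\frac{Z+n}{1+\eps},
\]
which rearranges to $Z\le n/\eps$. By (c), $Z\ge\eps|s|$. Thus
$|s|\le n/\eps^2=dn$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Computing the Sparsifier}\label{sec:alg}

The proof used maximality only against changes of one weight, which suggests
coordinate ascent. Rounding the number of edges up leaves enough room for every
step to make definite progress. As in~\cite{BSS}, we measure time in operations
on real numbers.

\begin{theorem}\label{thm:alg}
Given $d>1$ and a weighted graph $G$ with $n$ vertices and $m$ edges, a
reweighted subgraph with at most $\ceil{d(n-1)}$ edges that satisfies the
inequalities of Theorem~\ref{thm:main} can be found deterministically in time
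$O(dn^3m)$.
\end{theorem}

We keep the notation of Section~\ref{sec:proof}, in which $n$ is the dimension,
and lower the price of a vector slightly. Put
\[
  \tau=\frac n{dn+1}<\eps^2,\qquad
  g=\sqrt{\frac{1-\tau}{1-\eps^2}}>1,\qquad
  \gamma=g(1-\eps^2)=\frac{1-\tau}{g}<1,
\]
and let $F_\gamma(s)=\gamma^{|s|}D(s)$. A \emph{move} replaces $s$ by a feasible
vector of the form $s+t_i\ee_i$ or $s-s_i\ee_i$.

\begin{lemma}[Progress]\label{lem:progress}
If $s$ is feasible and $|s|\ge dn+1$, then some move multiplies $F_\gamma$ by at
least $g$.
\end{lemma}

\begin{proof}
Suppose that no move does. If $r_i>\eps$, then adding $t_i$ to $s_i$ would gain
a factor of at least $\gamma/(1-\eps^2)=g$. So condition (a) of
Lemma~\ref{lem:moves} still holds.

Fix $i$ with $s_i>0$. Deleting $i$ does not gain a factor of $g$, so
$f_i(-s_i)<g\gamma=1-\tau$. As $f_i(0)=1$, there is a $\sigma\in(0,s_i)$ with
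$f_i(-\sigma)=1-\tau$. Since $f_i$ is a concave parabola and $f_i(-s_i)<f_i(0)$,
we also have $t_i>-s_i$. Adding $t_i$ to $s_i$ is therefore a move that
preserves $|s|$, and so $1/(1-r_i^2)<g<g^2$. That is,
\[
  (1-r_i^2)(1-\tau)>1-\eps^2 .
\]
The identity $f_i'(t)^2=(p_i+q_i)^2-4p_iq_if_i(t)$ now gives
\[
  f_i'(-\sigma)^2=(p_i+q_i)^2\big(1-(1-r_i^2)(1-\tau)\big)<\eps^2(p_i+q_i)^2 .
\]
Because $f_i'$ is affine,
\[
  2\tau=2\big(f_i(0)-f_i(-\sigma)\big)
  =\sigma\big(f_i'(0)+f_i'(-\sigma)\big)
  <\sigma\big((1+\eps)p_i-(1-\eps)q_i\big).
\]
The last bracket is thus positive, and we may replace $\sigma$ by $s_i$. Summing
over the support of $s$, and using \eqref{eqn:trace} and then (a), we get
\begin{align*}
  2\tau|s|&<(1+\eps)\sum_is_ip_i-(1-\eps)\sum_is_iq_i\\
  &=2n+(1-\eps^2)\sum_i\big((1-\eps)p_i-(1+\eps)q_i\big)\;\le\;2n .
\end{align*}
Hence $|s|<n/\tau=dn+1$, a contradiction.
\end{proof}

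\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Start from $s=(1+\eps^2)\onevec$, where $P=Q=2\eps B$. While $|s|>\ceil{dn}$,
make the move that increases $F_\gamma$ the most. By Lemma~\ref{lem:progress},
each move gains a factor of at least $g$.

We always have $P+Q=4\eps B$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues
of $B^{-1/2}PB^{-1/2}$, then
\[
  D(s)=(\det B)^2\prod_j\lambda_j(4\eps-\lambda_j)\le(\det B)^2(2\eps)^{2n},
\]
with equality at the starting point. So $F_\gamma$ can grow by a factor of at
most $\gamma^{-m}$ in total. By Bernoulli's inequality,
\[
  g^{2(dn+1)}=\left(1+\frac1{(d-1)(dn+1)}\right)^{dn+1}
  \ge1+\frac1{d-1}=\frac1{1-\eps^2}>\frac1\gamma .
\]
The algorithm therefore stops after at most $2(dn+1)m$ moves, at a feasible $s$
with $|s|\le\ceil{dn}$.

Now run it on the edge vectors of $G$, whose dimension is less than the number
of vertices, and scale the weights as in the proof of Theorem~\ref{thm:main}.
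We compute $P^{-1}$ and $Q^{-1}$ once in time $O(n^3)$. After each move we update
them in time $O(n^2)$ by the Sherman--Morrison formula,
\[
  (M+t\vv\vv^T)^{-1}=M^{-1}-\frac{t\,M^{-1}\vv\vv^TM^{-1}}{1+t\,\vv^TM^{-1}\vv}.
\]
An edge vector has at most two nonzero entries. So all the $p_i$ and $q_i$, and
by Lemma~\ref{lem:one} the best move, can be found in time $O(m)=O(n^2)$. The
total time is $O(dn^3m)$.
\end{proof}

\section{Conclusion}

We close by noting that the proof of Theorem~\ref{thm:linalg} does not need the
summands to have rank one. Replace the $\vv_i\vv_i^T$ by nonzero positive
semidefinite matrices $M_i$ with $B=\sum_iM_i\succ0$, and put
$p_i=\tr(P^{-1}M_i)$ and $q_i=\tr(Q^{-1}M_i)$. The existence of a maximizer and
the identities~\eqref{eqn:trace} are unchanged.

If $N\succeq0$ has eigenvalues $\mu_j$ and $1+t\,\tr N>0$, then the numbers
$t\mu_j$ all exceed $-1$ and no two have opposite signs. Hence $I+tN\succ0$ and
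\[
  \det(I+tN)=\prod_j(1+t\mu_j)\ge1+t\,\tr N .
\]
Apply this to $P^{-1/2}M_iP^{-1/2}$ with $t$, and to $Q^{-1/2}M_iQ^{-1/2}$ with
$-t$. It shows that whenever $t\ge-s_i$ and $f_i(t)>0$, the vector $s+t\ee_i$ is
feasible and $D(s+t\ee_i)\ge f_i(t)D(s)$. This is all that
Lemma~\ref{lem:moves} requires. The same argument therefore gives nonnegative
weights, at most $dn$ of them nonzero, with
\[
  (1-1/\sqrt d)^2B\;\prec\;\sum_is_iM_i\;\prec\;(1+1/\sqrt d)^2B ,
\]
which recovers the existence theorem of de Carli Silva, Harvey and
Sato~\cite{CHS}.

\end{document}
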